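# Weighted Spanning Star Forests – Approximation and Hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spanning star forest selects some nodes of a graph as centers and attaches other nodes to adjacent centers. We study the problem of finding such a forest of maximum weight. For edge weights, the best approximation factor known has been $1/2$ since the problem was introduced in 2007.

On the positive side, we give a deterministic polynomial-time algorithm with approximation factor $0.66$. The same algorithm handles node weights, for which the best previous factor was $0.64$. Our starting point is an idea from group-harmonic centrality maximization: adding a modular term makes the objective monotone and submodular.

On the negative side, we show that under the Unique Games Conjecture the edge-weighted problem cannot be approximated with factor $0.797$. The previous bound, which assumes only $P\neq NP$, is $10/11$. We also show that the integrality gap of the linear program we use lies between $0.66$ and $0.706$.

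## 1 Introduction

In many clustering tasks, some nodes of a graph serve as centers, and every other node earns a reward by joining an adjacent center. A center earns nothing itself, so opening it has a price. The *spanning star forest* problem asks for the choice with the largest total reward. Nguyen et al. [13] introduced it as a model for aligning genomic sequences. With unit rewards, it is the complement of minimum dominating set.

For edge-weighted graphs there is a simple $1/2$-approximation: compute a maximum spanning forest and take the better of its two color classes as centers [13]. Better factors were soon found for unweighted and node-weighted graphs. To our knowledge, it has remained open whether any factor above $1/2$ is possible with edge weights. We answer this question affirmatively.

### 1.1 Related Work.

For unweighted graphs, the factor $0.6$ of [13] was raised to $0.71$ by Chen et al. [7] and to $193/240\approx0.804$ by Athanassopoulos et al. [3]. Chen et al. also obtained $0.64$ for node weights. They combine the $1/2$ bound with a nonlinear randomized rounding of the dominating set relaxation. Chakrabarty and Goel [6] proved that it is $NP$-hard to beat $10/11$ with edge weights and $13/14$ with node weights.

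The objective is a nonnegative submodular function of the set of centers, so the algorithm of Buchbinder et al. [5] also gives $1/2$. With value queries alone, this factor is optimal for general submodular functions [8]. If potential centers and leaves form two separate classes, one obtains a maximization version of facility location, for which Ageev and Sviridenko [1] achieve $0.828$. In our problem every node can play either role.

Angriman et al. [2] study group-harmonic centrality. This is the star forest objective for the weights $1/\mathrm{d}(u,v)$, maximized over groups $S$ of prescribed size. In unweighted graphs, they restore monotonicity by adding $|S|$, apply the greedy analysis to the shifted function, and pay for the shift with a separate lower bound. We carry this idea over to arbitrary weights. Each center is credited with the largest reward it could have earned, and the spanning forest solution pays for the shift.

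### 1.2 Outline and Contribution.

Section 3.1 introduces the shift. In Section 3.2 we first show that it already gives a greedy $6/11$-approximation, and then prove the factor $0.66$.

As in [7], the main algorithm combines randomized rounding with the $1/2$ bound. The rounding function is one that Goemans and Williamson [9] used for MAX SAT. The new ingredient is a second rounding stage, in which a node may open if the first stage has served it badly. Such openings are cheap, and they help the node's neighbors precisely when those are served badly too.

Section 3.3 contains the negative results. We stack copies of a covering instance in layers, so that the elements of one layer become the potential centers of the next. The covering instance comes from the technique of Austrin and Mossel [4], and its analysis is in Appendix A. Table 1 lists our bounds.

| | Previous factor | New factor | Previous hardness | New hardness |
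|---|---|---|---|---|
| Edge weights | $1/2$ [13] | $0.66$ | $10/11$ [6] | $0.797$ |
| Node weights | $0.64$ [7] | $0.66$ | $13/14$ [6] | – |

*Table 1: Bounds for weighted spanning star forests. The previous hardness bounds assume $P\ne NP$. The new one also assumes the Unique Games Conjecture.*

## 2 Preliminaries

We are given an undirected graph $G=(V,E)$ with $n$ nodes, edge weights $\ell:E\to\mathbb{Q}_{\ge0}$ and node weights $m:V\to\mathbb{Q}_{\ge0}$. Isolated nodes are irrelevant, so we assume there are none. We write $N(v)$ for the set of neighbors of $v$. For a vector $y$ indexed by $V$, we write $y(S)=\sum_{v\in S}y_v$.

**Star Forests.** Attaching $v$ to a center $u\in N(v)$ earns $w(u,v):=m(v)\,\ell(uv)$. The *edge-weighted* case is $m\equiv1$, and the *node-weighted* case is $\ell\equiv1$. For a set $S$ of centers, the best offer to $v$ is
$$o_v(S):=\max\{w(u,v):u\in S\cap N(v)\},$$
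where $\max\emptyset=0$. The best star forest whose leaves are attached to nodes of $S$ has weight
$$\mathrm{SF}(S):=\sum_{v\in V\setminus S}o_v(S).$$

**Thresholds.** Let $c_v:=o_v(V)$ be the largest reward available to $v$. For $0<t\le c_v$, let $N_t(v):=\{u\in N(v):w(u,v)\ge t\}$. Then
$$\mathrm{SF}(S)=\sum_{v\in V}\int_0^{c_v}\mathbf 1\big[v\notin S,\ S\cap N_t(v)\neq\emptyset\big]\,dt.\tag{2.1}$$

**Computational Problem.** We treat both weighted cases together.

> **WEIGHTED SPANNING STAR FOREST**
>
> Input: Graph $G=(V,E)$, weights $\ell$ and $m$.
>
> Find: Set $S\subseteq V$ such that $\mathrm{SF}(S)$ is maximum.

The optimal value is denoted by $\mathrm{OPT}$.

## 3 Weighted Spanning Star Forest

### 3.1 Mathematical Properties.

The function $\mathrm{SF}$ is not monotone, since $\mathrm{SF}(V)=0$. The following weighted version of the shift from [2] repairs this.

**Lemma 3.1.** *The function $h(S):=\mathrm{SF}(S)+c(S)$ is monotone and submodular. It satisfies $h(\emptyset)=0$ and $h(S)\le c(V)$.*

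*Proof.* By (2.1),
$$h(S)=\sum_{v\in V}\int_0^{c_v}\mathbf 1\big[S\cap(N_t(v)\cup\{v\})\neq\emptyset\big]\,dt.$$
This is a weighted coverage function of total weight $c(V)$. ∎

To pay for the shift, we use the argument behind the $1/2$-approximation of [13].

**Lemma 3.2.** *In polynomial time one can partition $V$ into $V_1$ and $V_2$ such that every node $v$ has a neighbor $\pi(v)$ in the other part with $w(\pi(v),v)=c_v$. In particular, $\mathrm{SF}(V_1)+\mathrm{SF}(V_2)=c(V)$.*

*Proof.* Take a spanning tree of maximum $\ell$-weight in each component, and 2-color the resulting forest. At every node $v$, the forest contains an edge that is heaviest among the edges at $v$. Otherwise we could insert such an edge and delete the other edge at $v$ on the cycle it closes, which would increase the weight. Let $\pi(v)$ be the other endpoint of this forest edge. ∎

### 3.2 Approximation Algorithms.

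The two lemmas already suffice to beat $1/2$. We run a cost-scaled greedy rule, in the style of [14], on the shifted function.

**Proposition 3.3.** *Start with $S=\emptyset$, and add a node $u$ to $S$ as long as there is one with $h(S\cup\{u\})-h(S)>3c_u$. The best of $S$, $V_1$ and $V_2$ is a $6/11$-approximation.*

*Proof.* Let $O$ be optimal. The rule maintains $c(S)\le h(S)/3$, so $\mathrm{SF}(S)\ge\frac23h(S)$. At termination, Lemma 3.1 gives $h(O)\le h(S\cup O)\le h(S)+3c(O)$. Hence
$$\mathrm{SF}(S)\ge\tfrac23\big(\mathrm{OPT}-2c(O)\big).$$
By Lemma 3.2, the better of $V_1$ and $V_2$ has value at least
$$\tfrac12c(V)\ge\tfrac12h(O)=\tfrac12\big(\mathrm{OPT}+c(O)\big).$$
Averaging these two bounds with weights $3/11$ and $8/11$ cancels $c(O)$ and gives $\frac6{11}\mathrm{OPT}$. ∎

Our main result follows the same plan, with a rounding procedure in place of the greedy rule.

**Theorem 3.4.** *There is a deterministic polynomial-time algorithm that approximates weighted spanning star forest with factor $0.66$.*

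We first analyze a randomized algorithm and then derandomize it.

**The Relaxation.** In the following linear program, $y_u$ indicates that $u$ is a center and $x_{uv}$ that $v$ is attached to $u$.
$$
\begin{aligned}
\max\ &\sum_{v\in V}\sum_{u\in N(v)}w(u,v)\,x_{uv}\\
\text{s.t. }\ &0\le x_{uv}\le y_u&&\text{for all }v\in V,\ u\in N(v),\\
&y_v+\sum_{u\in N(v)}x_{uv}\le1&&\text{for all }v\in V.
\end{aligned}\tag{3.1}
$$
Let $(x,y)$ be an optimal solution and $\mathrm{LP}$ its value. Define
$$z_{v,t}:=\min\{1-y_v,\ y(N_t(v))\}.$$
The constraints give $\sum_{u\in N_t(v)}x_{uv}\le z_{v,t}$. Integrating over $t$, we obtain
$$\mathrm{OPT}\le\mathrm{LP}\le\sum_{v\in V}\int_0^{c_v}z_{v,t}\,dt.\tag{3.2}$$

**Poor Nodes.** Let $X$ be a random set that contains each node $v$ independently with probability $1-4^{-y_v}$. We call a node poor if its offer from $X$ lies in the worst third of its own distribution.

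Formally, let $\theta_u$ be the smallest number with $\Pr[o_u(X)\le\theta_u]\ge1/3$. Toss an independent coin $\xi_u\in\{0,1\}$ with
$$\Pr[\xi_u=1]=\frac{1/3-\Pr[o_u(X)<\theta_u]}{\Pr[o_u(X)=\theta_u]}.$$
The node $u$ is *poor* if $o_u(X)<\theta_u$, or if $o_u(X)=\theta_u$ and $\xi_u=1$. Thus every node is poor with probability exactly $1/3$.

> **Algorithm 1** Two-stage rounding
>
> 1. Solve (3.1) and compute $V_1,V_2$ as in Lemma 3.2.
> 2. Sample $X$ and the coins $\xi_u$.
> 3. Independently, choose $A\in\{V_1,V_2\}$ uniformly at random.
> 4. $S\leftarrow X\cup\{u\in A: u\text{ is poor}\}$.
> 5. Return the best of $S$, $V_1$ and $V_2$.

The next lemma says that opening a poor node costs little, and that bad luck elsewhere cannot make a node less likely to be poor.

**Lemma 3.5.** *For every node $u$, the following hold.*

1. *For all $t>0$, we have $\Pr[o_u(X)\ge t\text{ and }u\text{ is not poor}]=\min\{\Pr[o_u(X)\ge t],\,2/3\}$.*
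2. *For all $Q\subseteq V$, we have $\Pr[u\text{ is poor}\mid X\cap Q=\emptyset]\ge1/3$.*

*Proof.* If $t\le\theta_u$, then not being poor implies $o_u(X)\ge t$. If $t>\theta_u$, then $o_u(X)\ge t$ implies not being poor. So the two events are nested, which proves the first claim.

Conditioned on $X\cap Q=\emptyset$, the set $X$ has the unconditional distribution of $X\setminus Q$. We have $o_u(X\setminus Q)\le o_u(X)$, and for fixed $\xi_u$ a poor node stays poor when its offer decreases. This proves the second claim. ∎

**Analysis of a Single Threshold.** For $q,r\in[0,1]$, let
$$\varphi(q,r):=\frac q2\left(\min\Big\{1-r,\ \frac23\Big\}+1-\frac{2r}3\right).$$
This function is nondecreasing in $q$ and nonincreasing in $r$.

**Lemma 3.6.** *Let $v\in V$ and $0<t\le c_v$. Put $q=\Pr[v\notin X]$ and $r=\Pr[X\cap N_t(v)=\emptyset]$. Then*
$$\Pr[v\notin S,\ S\cap N_t(v)\ne\emptyset]\ge\varphi(q,r).$$

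*Proof.* We condition on $A$, which is independent of $X$ and the coins.

Suppose that $v\in A$. The desired event occurs if

- (a) $v\notin X$, the set $X$ meets $N_t(v)$, and $v$ is not poor.

The last two conditions depend only on $X\cap N(v)$ and $\xi_v$, so they are independent of the first. By Lemma 3.5(1), event (a) has probability $q\min\{1-r,2/3\}$.

Suppose now that $v\notin A$. Then $v\in S$ only if $v\in X$, and we have $\pi(v)\in A\cap N_t(v)$. The desired event therefore occurs in each of two disjoint cases:

- (b) $v\notin X$ and $X$ meets $N_t(v)$;
- (c) $X$ misses $N_t(v)\cup\{v\}$, and $\pi(v)$ is poor.

Event (b) has probability $q(1-r)$. By Lemma 3.5(2), event (c) has probability at least $qr/3$. Together they give at least $q(1-2r/3)$.

Since $\Pr[v\in A]=1/2$, the claim follows. ∎

**Lemma 3.7.** *Let $z\in[0,1]$, and let $q,r\in[0,1]$ satisfy $q\ge4^{z-1}$ and $r\le4^{-z}$. Then*
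$$\tfrac34\,\varphi(q,r)+\tfrac18\ge0.66\,z+0.0009.$$

*Proof.* Put $s=1-z$. By monotonicity we may take $q=4^{-s}$ and $r=4^{-z}$, so that $qr=1/4$. Then
$$\varphi(q,r)=\min\left\{4^{-s}-\tfrac5{24},\ \ \tfrac56\,4^{-s}-\tfrac1{12}\right\},$$
and hence
$$\tfrac34\,\varphi(q,r)+\tfrac18=\min\left\{\tfrac34\,4^{-s}-\tfrac1{32},\ \ \tfrac58\,4^{-s}+\tfrac1{16}\right\}.\tag{3.3}$$
For every $\gamma>0$, convexity of the exponential function gives $4^{-s}\ge\gamma(1-\ln\gamma-s\ln4)$. The choices $\gamma=0.634$ and $\gamma=0.75$ yield
$$4^{-s}\ge0.9229-0.879\,s\qquad\text{and}\qquad4^{-s}\ge0.965-1.04\,s.$$
By the first inequality, the first term in (3.3) is at least $0.660925-0.65925\,s$. By the second, the other term is at least $0.665625-0.65\,s$. Both are at least $0.6609-0.66\,s=0.66\,z+0.0009$. ∎

We can now combine the thresholds.

*Proof of Theorem 3.4.* For each pair $(v,t)$, the probabilities in Lemma 3.6 are $q=4^{-y_v}$ and $r=4^{-y(N_t(v))}$. They satisfy the hypotheses of Lemma 3.7 with $z=z_{v,t}$.

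By Lemma 3.2, the output of Algorithm 1 has value at least
$$\tfrac34\,\mathrm{SF}(S)+\tfrac18\big(\mathrm{SF}(V_1)+\mathrm{SF}(V_2)\big)=\tfrac34\,\mathrm{SF}(S)+\tfrac18\,c(V).$$
By (2.1), Lemmas 3.6 and 3.7, and (3.2), the expectation of this quantity is at least
$$\sum_{v\in V}\int_0^{c_v}\Big(\tfrac34\,\varphi(q,r)+\tfrac18\Big)dt\ \ge\ 0.66\sum_{v\in V}\int_0^{c_v}z_{v,t}\,dt\ \ge\ 0.66\,\mathrm{LP}.$$

It remains to remove the randomness. First replace each sampling probability $1-4^{-y_v}$ by a rational number in $[0,3/4]$ within distance $10^{-4}/n$. Compute the thresholds $\theta_u$ and the coin biases from these rational numbers. Lemmas 3.5 and 3.6 continue to hold, since their proofs use only the independence of the sampling. Each of $q$ and $r$ changes by at most $10^{-4}$, so $\varphi$ changes by at most $2\cdot10^{-4}$. The slack in Lemma 3.7 absorbs this error.

Next, let $\mathcal E_{v,t}$ be event (a) if $v\in A$, and the union of (b) and (c) otherwise. Define
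$$Z:=\sum_{v\in V}\int_0^{c_v}\mathbf 1[\mathcal E_{v,t}]\,dt.$$
Then $\mathrm{SF}(S)\ge Z$ for every outcome, and the calculation above shows that $\frac34\mathbb E[Z]+\frac18c(V)\ge0.66\,\mathrm{LP}$.

The event $\mathcal E_{v,t}$ depends on $t$ only through $N_t(v)$, so $Z$ is a weighted sum of at most $2|E|$ indicators. Whether $u$ is poor is determined by $\xi_u$ and by whether $X$ meets each of the sets
$$\{u'\in N(u):w(u',u)>\theta_u\}\qquad\text{and}\qquad\{u'\in N(u):w(u',u)\ge\theta_u\}.$$
Given $A$, each $\mathcal E_{v,t}$ is thus a Boolean combination of one coin and a constant number of events of the form $X\cap Q=\emptyset$. Its probability can be computed by inclusion–exclusion, also after some of the random choices have been fixed. The method of conditional expectations now finds an outcome with $Z\ge\mathbb E[Z]$ in polynomial time. ∎

### 3.3 Hardness Results.

We give two limits for the edge-weighted case. The first concerns all efficient algorithms, and the second concerns our relaxation.

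**Theorem 3.8.** *Assuming the Unique Games Conjecture, it is $NP$-hard to approximate edge-weighted spanning star forest with any constant factor greater than $6^{13/7}/35\approx0.7963$.*

**Theorem 3.9.** *The infimum of $\mathrm{OPT}/\mathrm{LP}$ over edge-weighted instances lies between $0.66$ and $2^{8/3}/9\approx0.7055$.*

Both proofs use the same construction. A *$k$-system* $(U,\mu,\nu)$ consists of a finite set $U$, a probability distribution $\mu$ on $U$, and a probability distribution $\nu$ on $U^k$. All probabilities are rational and given explicitly. A tuple *avoids* $I\subseteq U$ if none of its entries lies in $I$. The system is *$\varepsilon$-mixing* if
$$\Pr_{e\sim\nu}[e\text{ avoids }I]\ge(1-\mu(I))^k-\varepsilon\qquad\text{for all }I\subseteq U.$$

*The reduction.* Fix $\varepsilon>0$ and an integer $L\ge1$, and let $M=\lceil|U|/\varepsilon\rceil$. The graph consists of a root and $L$ levels of *blocks*. Each block $K$ is a copy of $U$ and has a *mass* $\beta_K$ and a set of *parents*.

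- Level 1 has a single block of mass $1$, whose only parent is the root.
- For each block $K$ on a level $i<L$ and each tuple $e$ in the support of $\nu$, level $i+1$ has $M$ blocks of mass $\beta_K\nu(e)/M$. Their parents are the copies in $K$ of the entries of $e$.
- The copy of $u\in U$ in a block $K$ is joined to each parent of $K$ by an edge of weight $\beta_K\mu(u)$.

Every level has total mass $1$. For fixed $k$, $\varepsilon$ and $L$, the graph can be built in polynomial time. Given a set $S$ of centers, we call a block *served* if one of its parents is in $S$.

**Observation 1.** *If a random tuple avoids some set $I\subseteq U$ with probability at most $\varepsilon$, then $\mathrm{OPT}\ge L(1-\varepsilon)(1-\mu(I))$.*

To see this, take as centers the root and the copy of $I$ in every block. On each level, the served blocks have mass at least $1-\varepsilon$. A served block $K$ earns at least $\beta_K(1-\mu(I))$.

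In a mixing system, by contrast, a block that keeps many of its nodes as leaves fails to serve many of its children.

**Lemma 3.10.** *Let $k\ge2$ and $\kappa_k:=(k-1)^{1-1/k}/k$. If the system is $\varepsilon$-mixing, then*
$$\mathrm{OPT}\le\kappa_k(1+\varepsilon)(L+1)+\varepsilon L+1.$$

*Proof.* Fix $S$, and let $\lambda_K:=1-\mu(S\cap K)$ for each block $K$. The root earns at most $1$. An edge from a block $K$ to the next level has weight at most $\beta_K/M$. So the nodes of $K$ that are attached along such edges earn at most $|U|\beta_K/M\le\varepsilon\beta_K$ in total. The nodes of $K$ that are attached to parents earn at most $\beta_K\lambda_K$, and there are none unless $K$ is served. Therefore
$$\mathrm{SF}(S)\le1+\varepsilon L+\sum_{K\text{ served}}\beta_K\lambda_K.\tag{3.4}$$

Let $\sigma_i$ be the sum of $\beta_K$ over the served blocks on level $i$, and let $\tau_i$ be the sum of $\beta_K\lambda_K^k$ over the same blocks. For $i<L$, the mixing property shows that the unserved blocks on level $i+1$ have mass at least $\tau_i-\varepsilon$. Thus $\tau_i+\sigma_{i+1}\le1+\varepsilon$. Since $\sigma_1\le1$ and $\tau_L\le1$, we get
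$$\sum_{i=1}^L(\sigma_i+\tau_i)\le(1+\varepsilon)(L+1).$$

Finally, apply the AM–GM inequality to $\lambda^k$ and $k-1$ copies of $1/(k-1)$. It gives $\lambda\le\kappa_k(1+\lambda^k)$ for all $\lambda\ge0$. Hence the sum in (3.4) is at most $\kappa_k\sum_i(\sigma_i+\tau_i)$, and the claim follows. ∎

The hard systems are supplied by the following lemma, which is proved in Appendix A.

**Lemma 3.11.** *Assume the Unique Games Conjecture. For every $\varepsilon>0$, it is $NP$-hard to distinguish between the following two cases for a $7$-system.*

- *YES: some set $I$ with $\mu(I)=1/6$ is avoided with probability at most $\varepsilon$.*
- *NO: the system is $\varepsilon$-mixing.*

*Proof of Theorem 3.8.* Apply the reduction to the systems of Lemma 3.11. In the YES case, Observation 1 gives $\mathrm{OPT}\ge\frac56(1-\varepsilon)L$. In the NO case, Lemma 3.10 applies with $k=7$. For small $\varepsilon$ and large $L$, the ratio of the two bounds is arbitrarily close to $\frac65\kappa_7=6^{13/7}/35$. An algorithm with a larger factor would therefore distinguish the two cases. ∎

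*Proof of Theorem 3.9.* The lower bound was shown in the proof of Theorem 3.4.

For the upper bound, let $\mu$ be uniform on a set $U$ with $|U|\ge3/\varepsilon$, and let $\nu$ be uniform on the triples of distinct elements. Three independent uniform elements are distinct with probability at least $1-3/|U|$, so this $3$-system is $\varepsilon$-mixing.

In the resulting graph, set $y=1$ at the root and $y=1/4$ at all other nodes. Attach each node on level 1 to the root with value $3/4$. Attach each node on a later level to each of the three parents of its block with value $1/4$. This solution is feasible for (3.1) and has value $3L/4$. By Lemma 3.10, the upper bound on $\mathrm{OPT}/\mathrm{LP}$ tends to $\frac43\kappa_3=2^{8/3}/9$ as $\varepsilon\to0$ and $L\to\infty$. ∎

## 4 Conclusions

We have shown that the factor $1/2$ for edge-weighted spanning star forest can be beaten. Shifting the objective to a monotone one gives $6/11$ by a greedy argument. A two-stage rounding gives $0.66$, which also improves the node-weighted bound. Under the Unique Games Conjecture, no polynomial-time algorithm achieves $0.797$ for edge weights unless $P=NP$.

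Our results do not determine the exact threshold, and they do not improve the unweighted case. By Theorem 3.9, an analysis against (3.1) cannot reach $0.706$, so closing the gap may require a stronger relaxation. Directed graphs are a second natural target. There, Lemma 3.2 can fail because the best incoming arcs may form odd cycles.

## References

[1] A. A. Ageev and M. I. Sviridenko. An 0.828-approximation algorithm for the uncapacitated facility location problem. *Discrete Appl. Math.* 93, 1999.

[2] E. Angriman, R. Becker, G. D'Angelo, H. Gilbert, A. van der Grinten, and H. Meyerhenke. Group-harmonic and group-closeness maximization – approximation and engineering. *ALENEX*, 2021. arXiv:2010.15435.

[3] S. Athanassopoulos, I. Caragiannis, C. Kaklamanis, and M. Kyropoulou. An improved approximation bound for spanning star forest and color saving. *MFCS*, 2009.

[4] P. Austrin and E. Mossel. Approximation resistant predicates from pairwise independence. *Comput. Complexity* 18, 2009.

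[5] N. Buchbinder, M. Feldman, J. Naor, and R. Schwartz. A tight linear time (1/2)-approximation for unconstrained submodular maximization. *SIAM J. Comput.* 44, 2015.

[6] D. Chakrabarty and G. Goel. On the approximability of budgeted allocations and improved lower bounds for submodular welfare maximization and GAP. *SIAM J. Comput.* 39, 2010.

[7] N. Chen, R. Engelberg, C. T. Nguyen, P. Raghavendra, A. Rudra, and G. Singh. Improved approximation algorithms for the spanning star forest problem. *Algorithmica* 65, 2013.

[8] U. Feige, V. S. Mirrokni, and J. Vondrák. Maximizing non-monotone submodular functions. *SIAM J. Comput.* 40, 2011.

[9] M. X. Goemans and D. P. Williamson. New 3/4-approximation algorithms for the maximum satisfiability problem. *SIAM J. Discrete Math.* 7, 1994.

[10] S. Khot. On the power of unique 2-prover 1-round games. *STOC*, 2002.

[11] S. Khot, G. Kindler, E. Mossel, and R. O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? *SIAM J. Comput.* 37, 2007.

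[12] E. Mossel. Gaussian bounds for noise correlation of functions. *Geom. Funct. Anal.* 19, 2010.

[13] C. T. Nguyen, J. Shen, M. Hou, L. Sheng, W. Miller, and L. Zhang. Approximating the spanning star forest problem and its application to genomic sequence alignment. *SIAM J. Comput.* 38, 2008. Conference version in *SODA*, 2007.

[14] S. M. Nikolakaki, A. Ene, and E. Terzi. An efficient framework for balancing submodularity and cost. *KDD*, 2021.

## A Omitted Proofs

### A.1 Proof of Lemma 3.11.

We use a pairwise independent test as in [4], with biased bits, and the decoding argument of [11].

**Unique Games.** An instance consists of a distribution on pairs $(a,b)\in W\times W'$ and a permutation $\rho_{ab}$ of $[R]$ for each pair. A labeling $\Lambda:W\cup W'\to[R]$ satisfies $(a,b)$ if $\rho_{ab}(\Lambda(b))=\Lambda(a)$. The value of the instance is the maximum, over all labelings, of the probability that a random pair is satisfied. The conjecture [10] states that for every $\delta>0$ there is an $R$ for which it is $NP$-hard to distinguish value at least $1-\delta$ from value at most $\delta$.

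**Influences.** Equip $\{0,1\}^R$ with the product measure $\mathcal B$ in which each bit equals $1$ with probability $1/6$. For $g:\{0,1\}^R\to[0,1]$, use the Fourier expansion with respect to $\mathcal B$ to define
$$\mathrm{Inf}^{\le d}_j(g):=\sum_{T\ni j,\ |T|\le d}\hat g(T)^2.$$
This quantity is convex in $g$ and at most $1$, and its sum over $j$ is at most $d$. We need the following special case of a theorem of Mossel [12], also stated in [4].

**Theorem A.1.** *Let $\mathcal D$ be a pairwise independent distribution on $\{0,1\}^7$ with full support, in which each bit has mean $1/6$. For every $\eta>0$ there are $\tau>0$ and $d\in\mathbb N$ with the following property for all $R$. Draw $x^1,\dots,x^7\in\{0,1\}^R$ by sampling the columns $(x^1_j,\dots,x^7_j)$ independently from $\mathcal D$. If $g:\{0,1\}^R\to[0,1]$ satisfies $\mathrm{Inf}_j^{\le d}(g)<\tau$ for all $j$, then*
$$\Big|\,\mathbb E\prod_{i=1}^7g(x^i)-(\mathbb E g)^7\Big|\le\eta.$$

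**The System.** We may assume that $\varepsilon<1$ is rational. Let $\mathcal D_0$ give probability $1/36$ to the all-ones vector and $5/36$ to each of the seven unit vectors. Each bit has mean $1/6$, and any two bits are both $1$ with probability $1/36$. Hence $\mathcal D_0$ is pairwise independent.

Let $\mathcal D$ sample from $\mathcal D_0$ with probability $1-\varepsilon/2$, and otherwise sample seven independent bits of mean $1/6$. Then $\mathcal D$ satisfies the hypotheses of Theorem A.1, and it outputs the zero vector with probability at most $\varepsilon/2$. Take $\tau$ and $d$ from that theorem for $\eta=\varepsilon/2$, and put
$$\delta:=\min\{\varepsilon/14,\ \varepsilon\tau^2/(8d)\}.$$

Given a Unique Games instance for this $\delta$, let $U:=W'\times\{0,1\}^R$. Let $\mu$ be the product of the marginal distribution of $b$ and the measure $\mathcal B$. Write $(x\circ\rho)_j:=x_{\rho(j)}$. A tuple of $\nu$ is drawn in three steps.

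1. Draw $a$ from its marginal, and draw $b_1,\dots,b_7$ independently from the distribution of $b$ given $a$.
2. Draw $x^1,\dots,x^7$ as in Theorem A.1.
3. Output $\big((b_i,\ x^i\circ\rho_{ab_i})\big)_{i=1}^7$.

Since $R$ is a constant, the system has polynomial size.

**The YES Case.** Let $\Lambda$ have value at least $1-\delta$, and put $I:=\{(b,x):x_{\Lambda(b)}=1\}$. Then $\mu(I)=1/6$. With probability at least $1-7\delta$, all seven pairs $(a,b_i)$ are satisfied. In that case the tuple avoids $I$ only if column $\Lambda(a)$ is zero. So $I$ is avoided with probability at most $7\delta+\varepsilon/2\le\varepsilon$.

**The NO Case.** Suppose that the instance has value at most $\delta$, and fix $I\subseteq U$. Define
$$f_b(x):=\mathbf 1[(b,x)\notin I],\qquad g_a(x):=\mathbb E_{b\mid a}\,f_b(x\circ\rho_{ab}).$$
The probability that a tuple avoids $I$ equals $\mathbb E_a\mathbb E\prod_ig_a(x^i)$. Moreover, $\mathbb E_a\mathbb E g_a=1-\mu(I)$.

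Call $a$ *influential* if $\mathrm{Inf}^{\le d}_j(g_a)\ge\tau$ for some $j$, and label $a$ with such a $j$. Let $\zeta$ be the probability that $a$ is influential. Label each $b$ with a uniformly random coordinate among those with $\mathrm{Inf}^{\le d}_{j}(f_b)\ge\tau/2$, if there is one. There are at most $2d/\tau$ such coordinates. Choose all remaining labels arbitrarily.

For an influential $a$ with label $j$, convexity gives
$$\mathbb E_{b\mid a}\,\mathrm{Inf}^{\le d}_{\rho_{ab}^{-1}(j)}(f_b)\ge\tau.$$
So with probability at least $\tau/2$ over $b$, the coordinate $\rho_{ab}^{-1}(j)$ is one of the candidate labels of $b$. The expected value of our labeling is therefore at least $\zeta\tau^2/(4d)$. It is also at most $\delta$, which gives $\zeta\le\varepsilon/2$.

Apply Theorem A.1 to every $a$ that is not influential, and then use Jensen's inequality. This yields
$$\Pr_{e\sim\nu}[e\text{ avoids }I]\ \ge\ \mathbb E_a(\mathbb E g_a)^7-\frac\varepsilon2-\zeta\ \ge\ (1-\mu(I))^7-\varepsilon.$$
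Since $I$ was arbitrary, the system is $\varepsilon$-mixing. ∎
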